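\documentclass[11pt]{amsart}
\usepackage[left=1in,right=1in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\SO}{\mathrm{SO}}
\let\epsilon=\varepsilon

\begin{document}

\title[Breathers and Chaos in RG-2 Flow]{Breathers and Chaos in the Second-Order Renormalization Group Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RG flow; entropy; breathers; warped products.}
\subjclass[2020]{Primary 53E20; Secondary 35K55, 37D10, 81T17}

\begin{abstract}
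We show that in high dimensions the second order Renormalization Group flow has no analogue of Perelman's entropy. In every sufficiently large dimension there is a solution on a closed manifold which is periodic up to diffeomorphism and is not a soliton. Its sectional curvatures $K$ can be made arbitrarily small compared with the inverse of the coupling constant $\alpha$, so the equation is parabolic along it. More generally, up to a $C^1$-small perturbation and a constant rescaling of time, every nowhere vanishing vector field on a closed manifold is realized by the flow on a compact invariant set of isometry classes of such metrics. In particular the flow can be chaotic. In dimension three we obtain the opposite conclusion: Perelman's functional $\lambda$ is strictly increasing along non-flat solutions with $|\alpha K|\le 1/2$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

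When a nonlinear sigma model with target $(M^n,g)$ is quantized perturbatively, the metric $g$ comes to depend on the cutoff scale \cite{Fr}. At one loop this dependence is the Ricci flow. Keeping the two-loop term as well, one obtains the \emph{RG-2 flow}
\begin{equation}\label{RG2}
\partial_t g=-2Rc-\frac{\alpha}{2}Rm^2,\qquad Rm^2_{ij}=R_{iklm}R_j{}^{klm},
\end{equation}
where $\alpha>0$ is the coupling constant. This system is fully nonlinear. On a closed manifold it is parabolic modulo diffeomorphisms, and its initial value problem is well posed, provided that all sectional curvatures $K$ satisfy $1+\alpha K>0$ \cite{CM,GGI3}.

The basic question about \eqref{RG2} is how much of the behavior of Ricci flow it retains. Gimre, Guenther and Isenberg \cite{GGI1} examined this for homogeneous 3-geometries, and found that the answer depends on the size of $\alpha K$. Here we examine it for the property which one most expects of a renormalization group flow, namely irreversibility. Perelman \cite{P} showed that Ricci flow is, modulo diffeomorphisms, the gradient flow of a functional $\lambda$. It follows that on a closed manifold every \emph{steady breather}, that is, every solution which returns to its initial isometry class, is a soliton. Finding a variational formulation for RG-2 flow is the first of the open problems listed in \cite{GGI2}, and the existence of a Perelman-type entropy for it is asked in \cite{CM}.

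We show that these problems have a negative answer. For every $\epsilon>0$ and in every sufficiently large dimension, there is a steady breather of \eqref{RG2} on a closed manifold which is not a soliton and which satisfies $|\alpha K|<\epsilon$ for all time. Hence no diffeomorphism invariant functional, local or not, is strictly monotone away from the solitons, and the flow is not the gradient flow of such a functional for any positive definite inner product.

In fact there is almost no restriction on the dynamics. Let $F$ be any nowhere vanishing vector field on any closed connected manifold $N$. We embed $N$ in the space of isometry classes of metrics with $|\alpha K|<\epsilon$ on some closed manifold, so that its image is invariant under RG-2 flow and the induced vector field is, up to a constant factor, $C^1$-close to $F$. This is our main result, Theorem \ref{main}. A circle gives a breather, and an Anosov flow gives infinitely many breathers and positive topological entropy.

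In dimension three the situation is different. We prove in Theorem \ref{three} that Perelman's functional, with no correction term, increases along every non-flat solution for as long as $|\alpha K|\le 1/2$. So some lower bound on the dimension is necessary in Theorem \ref{main}.

The dimensions of our examples are very large, and we have not estimated them. Also, although $\alpha K$ is small, $\alpha Rc$ is not: the two terms in \eqref{RG2} nearly cancel. The examples therefore concern equation \eqref{RG2} itself, and do not conflict with the $c$-theorem \cite{Z} for the untruncated flow.

The construction starts from locally symmetric spaces of high rank, which at one particular size are fixed points of \eqref{RG2} with $\alpha K$ small. We use them both as the base and as the fibers of a multiply warped product. The size of a fiber is an unstable mode, and by choosing the fiber we can balance this instability against a prescribed eigenvalue of the Laplacian of the base. The amplitudes of the corresponding eigenfunctions then evolve slowly, and they interact through the metric of the base. If the base has many factors, this interaction can be computed from Gaussian integrals, and it yields a Lotka--Volterra system. For some eigenfunctions the interaction is governed by the Ricci term. For others it is governed by the two-loop term, and has the opposite sign. With both signs available, the Lotka--Volterra systems turn out to be universal.

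We review earlier work in Section \ref{Prev} and treat dimension three in Section \ref{Three}. Section \ref{Sym} concerns the locally symmetric fixed points, and Section \ref{Warp} contains the equations for warped products. The main theorem is proved and stated in Section \ref{Analysis}.

\section{Previous Results on Entropy for RG-2 Flow}\label{Prev}

Tseytlin \cite{T} proposed an extension of $\lambda$ to all orders in $\alpha$, as a formal power series. Oliynyk, Suneeta and Woolgar \cite{OSW} computed the associated inner product to second order and found that it is indefinite. This shows that one candidate for an entropy need not be monotone, but leaves open whether another exists. The two signs mentioned above reflect the same indefiniteness. On surfaces, Oliynyk \cite{O} found invariant sets on which the flow stays parabolic, and Branding \cite{Br} extended Hamilton's entropy to a normalized flow. Carfora and Guenther \cite{CG} couple the flow to a measure and an evolving vector field, and obtain monotonicity statements for an extension of Perelman's functional. Our examples show that no such construction can give, in all dimensions, a function of the isometry class alone which is strictly monotone away from solitons. The possibility of chaotic renormalization group flows is discussed in \cite{MN}. We know of no earlier example of a non-solitonic breather for \eqref{RG2} on a closed manifold.

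Several of our tools have precedents in other settings. Arbitrary dynamics was found in competition systems by Smale \cite{Sm}, and in Lotka--Volterra systems with unrestricted coefficients by Kozlov and Vakulenko \cite{KV}. The systems arising here have a symmetry constraint, so we need a separate argument. Realizing vector fields on center manifolds of parabolic equations is a method of Pol\'a\v cik \cite{Po}. Universality in high dimensions was established for the Euler equations by Tao \cite{Tao} and Torres de Lizaur \cite{TL}. The device of letting the dimension of a fiber tend to infinity appears in \cite[\S6]{P}.

\section{RG-2 Flow for Three-Dimensional Geometries}\label{Three}

Let $(M^3,g)$ be closed and connected. Let $\lambda$ be the lowest eigenvalue of $-4\Delta+R$, with normalized eigenfunction $e^{-f/2}$, so that $2\Delta f-|\nabla f|^2+R=\lambda$. In this section, integrals and $L^2$ norms refer to the probability measure $e^{-f}d\mu$. We set
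\[
S=Rc+\nabla^2f,\qquad \sigma=\tr S,\qquad w=|\nabla f|^2 .
\]
The first variation of $\lambda$ is $-\int\langle \partial_tg,S\rangle$ \cite{P}. Thus along \eqref{RG2},
\begin{equation}\label{dlambda}
\frac{d\lambda}{dt}=2\int\Big\langle S,\,S+\frac{\alpha}{4}Rm^2\Big\rangle ,
\end{equation}
where we have used the identity $\int\langle S,\nabla^2f\rangle=0$, which expresses diffeomorphism invariance. We show that $S$ controls the whole curvature tensor in $L^2$.

The eigenvalue equation gives $\Delta f-w=\lambda-\sigma$ and $R=2\sigma-w-\lambda$. The first of these implies $\int\sigma=\lambda$. Using also the weighted Bochner formula, we get
\begin{align*}
\|Rc\|^2&=\|S\|^2+\|\nabla^2f\|^2=\|S\|^2+\int\big(\sigma^2-\lambda^2-S(\nabla f,\nabla f)\big),\\
\tfrac14\|R\|^2&=\int\big(\sigma^2-\lambda^2-\sigma w+\tfrac14(w+\lambda)^2\big).
\end{align*}
In dimension three $|Rm|^2=4|Rc|^2-R^2$, so
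\[
\tfrac14\|Rm\|^2=\|S\|^2+\int\big(\sigma w-S(\nabla f,\nabla f)-\tfrac14(w+\lambda)^2\big).
\]
At a given point take an orthonormal frame with $\nabla f$ a multiple of $e_1$, and put $b=S_{22}+S_{33}$. The last integrand is
\[
bw-\tfrac14(w+\lambda)^2\le b^2-\lambda b=b^2+\lambda S_{11}-\lambda\sigma\le 2|S|^2+\lambda(\lambda-\sigma).
\]
Therefore $\|Rm\|^2\le12\|S\|^2$.

If $K_1,K_2,K_3$ are the principal sectional curvatures, then $|Rm|^2=4\sum K_i^2$, and $Rm^2$ has eigenvalues $2(K_i^2+K_j^2)$, $i<j$. If $|\alpha K|\le1/2$, it follows that $|\frac\alpha4Rm^2|^2\le\alpha^2\sum K_i^4\le\frac1{16}|Rm|^2$, and so $\|\frac\alpha4Rm^2\|\le\frac{\sqrt3}{2}\|S\|$. Then \eqref{dlambda} gives $d\lambda/dt\ge(2-\sqrt3)\|S\|^2\ge\frac14\|S\|^2$. This proves the following.

\begin{theorem}[Monotonicity in Dimension Three]\label{three}
Along a solution of \eqref{RG2} on a closed connected three-manifold, at any time at which $|\alpha K|\le1/2$,
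\[
\frac{d\lambda}{dt}\ge\frac1{48}\int_M|Rm|^2e^{-f}d\mu .
\]
In particular, a steady breather which satisfies $|\alpha K|\le1/2$ is flat.
\end{theorem}

Some bound on $\alpha K$ is needed, since hyperbolic metrics with $\alpha K<-2$ contract \cite{GGI1}, and for them $\lambda=R$ decreases.

\section{RG-2 Flow for Locally Symmetric Geometries of High Rank}\label{Sym}

From now on, integrals refer to the normalized Riemannian measure. Components refer to orthonormal frames, and $R_{ijji}$ is a sectional curvature.

For $p,q\ge3$, let $X_{p,q}$ be a compact quotient of $\SO_0(p,q)/(\SO(p)\times\SO(q))$ by a torsion-free lattice. Such lattices exist by \cite{Bo}. The tangent space consists of the $p\times q$ matrices, and for the metric $\tr UV^T$ the curvature is
\begin{equation}\label{curv}
R(U,V,V',U')=-\tfrac12\langle UV^T-VU^T,U'V'^T-V'U'^T\rangle-\tfrac12\langle U^TV-V^TU,U'^TV'-V'^TU'\rangle .
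\end{equation}
Thus $-4\le K\le0$, and the nonzero eigenvalues of the curvature operator are $-q$ and $-p$, with multiplicities $\binom p2$ and $\binom q2$. Since the isotropy representation is irreducible, $Rc=-(p+q-2)g$ and $Rm^2=2(2pq-p-q)g$. The metric is therefore a fixed point of \eqref{RG2} for the coupling constant
\[
\alpha_{p,q}=\frac{2(p+q-2)}{2pq-p-q}.
\]
Equation \eqref{RG2} is unchanged if $g$, $t$ and $\alpha$ are multiplied by a common factor. For a given $\alpha$, we always scale $X_{p,q}$ so that it is a fixed point. Then
\begin{equation}\label{fixed}
Rc=-\rho g,\qquad \alpha Rm^2=4\rho g,\qquad \alpha\rho=(p+q-2)\alpha_{p,q},\qquad |\alpha K|\le4\alpha_{p,q}.
\end{equation}
If $p,q\to\infty$ with $q/p\to b>0$, then $\alpha_{p,q}\to0$ and $\alpha\rho\to(1+b)^2/b$. This gives us our fibers.

\begin{lemma}\label{fibers}
For each $\rho_*\ge4/\alpha$ there is a sequence of fixed points $X_{p,q}$ along which the dimension tends to infinity, $\rho\to\rho_*$, and $\max|\alpha K|\to0$.
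\end{lemma}

Our base $(B,\bar g)$ will be a product of copies of $Y=X_{p,p}$. By scaling we may assume that $\alpha=\alpha_{p,p}=2/p$, so that $Y$ has curvature \eqref{curv} and $\rho=2(p-1)$. We need estimates on $B$ which do not depend on the number of factors.

\begin{lemma}\label{gap}
There is an absolute constant $\kappa>0$ such that $\|\nabla h\|^2\ge\kappa p^2\|h\|^2$ for every function or tensor field $h$ on $B$ which is $L^2$-orthogonal to the parallel ones.
\end{lemma}

\begin{proof}
Let $\Gamma\subset\mathsf G=\SO_0(p,p)$ be the lattice. Let $\mathfrak p$ be the space of $p\times p$ matrices, regarded as a subspace of the Lie algebra, and let $\mathfrak p_0$ be the $3\times3$ corner, which belongs to a subgroup $\SO_0(3,3)$. This subgroup has property (T), so the compact generating set $\exp\{e\in\mathfrak p_0:|e|\le1\}$ is a Kazhdan set \cite[Ch.~1]{BHV}. By Moore's ergodicity theorem \cite{Moo}, the subgroup fixes no nonzero $v\in L^2(\Gamma\backslash\mathsf G)$ of mean zero. Since $\|\exp(e)v-v\|\le\|ev\|$, there is an absolute $\kappa>0$ such that
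\[
\sum_{e}\|ev\|^2\ge9\kappa\|v\|^2
\]
for smooth $v$ of mean zero, where $e$ runs over an orthonormal basis of $\mathfrak p_0$. The same holds for each conjugate of $\mathfrak p_0$ under $\SO(p)\times\SO(p)$. By Schur's lemma, the average of the left side over these conjugates is $9/p^2$ times the corresponding sum over a basis of $\mathfrak p$. This gives a Poincar\'e inequality with constant $\kappa p^2$ on $\Gamma\backslash\mathsf G$, and hence on all its powers. A tensor field on $B$ lifts to a vector-valued function on such a power. Its covariant derivatives become derivatives along the copies of $\mathfrak p$, and its mean value is its parallel part.
\end{proof}

We now linearize \eqref{RG2} at $\bar g$. Since $\nabla Rm=0$, the usual formula for the variation of the curvature gives
\[
D(Rm^2)(h)_{ij}=\nabla_i\omega_j+\nabla_j\omega_i-R_{jklm}\nabla_k\nabla_lh_{im}-R_{iklm}\nabla_k\nabla_lh_{jm}-R_{iklm}R_{jnlm}h_{kn},
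\]
where $\omega(h)_j=R_{jklm}\nabla_lh_{km}$. For $g=\bar g+h$ we use the modified DeTurck vector field
\begin{equation}\label{gauge}
\Upsilon^k=g^{ab}(\Gamma^k_{ab}-\bar\Gamma^k_{ab})+\frac\alpha2\,\omega(h)^k,
\end{equation}
in which $\omega$ is computed with $\bar g$. The linearization of $-2Rc-\frac\alpha2Rm^2+\mathcal L_\Upsilon g$ is then
\begin{equation}\label{L}
(Lh)_{ij}=\Delta_Lh_{ij}+\frac\alpha2\big(R_{jklm}\nabla_k\nabla_lh_{im}+R_{iklm}\nabla_k\nabla_lh_{jm}+R_{iklm}R_{jnlm}h_{kn}\big),
\end{equation}
where $\Delta_Lh_{ij}=\Delta h_{ij}+2R_{kijl}h_{kl}+2\rho h_{ij}$ is the Lichnerowicz Laplacian. The operator $L$ is self-adjoint. It is strongly elliptic for $p>8$, since $|\alpha K|\le8/p$.

\begin{lemma}\label{invert}
If $p$ is large, then $L$ is invertible and $\|L^{-1}\|_{L^2\to L^2}\le1$, for any number of factors.
\end{lemma}

\begin{proof}
The parallel symmetric 2-tensors are spanned by the metrics of the factors, and on them $L=2\rho$. It remains to estimate $\int\langle Lh,h\rangle$ for $h$ orthogonal to these.

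In an eigenbasis of $h$, the expressions $R_{kijl}h_{kl}h_{ij}$ and $\frac\alpha2R_{iklm}R_{jnlm}h_{kn}h_{ij}$ are quadratic forms in the eigenvalues. Each has coefficients of one sign, and by \eqref{fixed} the row sums are $-\rho$ and $2\rho$. Hence
\begin{equation}\label{Rring}
|R_{kijl}h_{kl}h_{ij}|\le\rho|h|^2,
\end{equation}
and the terms of order zero in \eqref{L} contribute at most $6\rho\|h\|^2\le12p\|h\|^2$.

The second order curvature terms contribute $-\alpha\int R_{jklm}\nabla_kh_{ij}\nabla_lh_{im}$. Fix one factor and write its tangent indices as pairs $a\mu$, while $i$ ranges over all directions in $B$. Put $A_{iab}=\nabla_{a\mu}h_{i,b\mu}$, and define $A'$ in the same way with rows and columns exchanged. By \eqref{curv}, this factor contributes at most $2\alpha(\|A\|^2+\|A'\|^2)$. Integrating by parts twice,
\[
\|A\|^2=\int\nabla_{a\nu}h_{i,b\mu}\nabla_{a\mu}h_{i,b\nu}-\int h_{i,b\mu}[\nabla_{a\mu},\nabla_{a\nu}]h_{i,b\nu}.
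\]
By \eqref{curv}, $\sum_a[\nabla_{a\mu},\nabla_{a\nu}]$ is $\pm p$ times the infinitesimal rotation of the columns $\mu,\nu$, acting on both slots of $h$. In the last integrand the second slot gives $\pm p(p-1)\sum h_{i,b\mu}^2$. The first slot gives $\pm p(h_{c\mu,b\mu}h_{c\nu,b\nu}-h_{c\nu,b\mu}h_{c\mu,b\nu})$, which is at most $p(p+1)\sum h_{i,b\mu}^2$ in absolute value. Summing over the factors, we get $\sum\|A\|^2\le\|\nabla h\|^2+2p^2\|h\|^2$, and likewise for $A'$. Therefore
\[
\int\langle Lh,h\rangle\le-\Big(1-\frac8p\Big)\|\nabla h\|^2+28p\|h\|^2 ,
\]
which is at most $-\|h\|^2$ for large $p$, by Lemma \ref{gap}.
\end{proof}

On certain tensors $L$ is explicit. Suppose that $f_1,\dots,f_s$ are eigenfunctions of $-\Delta$ which depend on pairwise disjoint sets of factors, and let $\Lambda$ be the sum of their eigenvalues. Then
\begin{equation}\label{eigentensor}
Lh=-\Lambda h\quad\text{and}\quad\omega(h)=0\qquad\text{for}\quad h=(df_1\otimes df_2+df_2\otimes df_1)f_3\cdots f_s .
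\end{equation}
Indeed, $\Delta_L$ acts on $df_1$ and $df_2$ as the Hodge Laplacian does. The second order curvature terms in \eqref{L} vanish because Hessians are symmetric. The last term of \eqref{L} and $\omega(h)$ vanish because the two slots of $h$ lie in different factors.

\section{The RG-2 Flow Equations for Warped Products}\label{Warp}

Let $(X_i,g_i)$ be finitely many fixed points satisfying \eqref{fixed}, with dimensions $n_i$ and constants $\rho_i$. On $M=B\times\prod X_i$ we consider the metrics
\begin{equation}\label{warped}
\hat g=g+\sum_ie^{2w_i}g_i,
\end{equation}
where $g$ is a metric on $B$ and the $w_i$ are functions on $B$. Let $H_i=\nabla^2w_i+dw_i\otimes dw_i$. The curvature operator of $\hat g$ is block diagonal, with blocks
\begin{equation}\label{blocks}
Rm(g),\qquad-H_i\otimes\mathrm{Id},\qquad-\langle\nabla w_i,\nabla w_j\rangle\mathrm{Id},\qquad e^{-2w_i}Rm(g_i)-|\nabla w_i|^2\mathrm{Id}
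\end{equation}
on $\Lambda^2TB$, $TB\otimes TX_i$, $TX_i\otimes TX_j$ and $\Lambda^2TX_i$ respectively. Contracting, and writing $f=\sum n_jw_j$, we find that \eqref{RG2} for $\hat g$ is equivalent to
\begin{align*}
\partial_tg&=-2Rc-\frac\alpha2Rm^2+2\nabla^2f+\sum_jn_j\big(2dw_j\otimes dw_j-\alpha H_j^2\big),\\
\partial_tw_i&=\Delta w_i+\langle\nabla f,\nabla w_i\rangle+\rho_i(e^{-2w_i}-e^{-4w_i})-\alpha\rho_ie^{-2w_i}|\nabla w_i|^2\\
&\qquad-\frac\alpha2\Big(|H_i|^2-|\nabla w_i|^4+\sum_jn_j\langle\nabla w_i,\nabla w_j\rangle^2\Big).
\end{align*}
The terms containing $f$ are Lie derivatives along $\nabla f$. Using diffeomorphisms of $B$, we may replace $\nabla f$ by the vector field \eqref{gauge}. We also set $\theta_i=n_i^{-1/2}$ and $w_i=\theta_iu_i$. The system becomes
\begin{align}
\partial_tg&=-2Rc-\frac\alpha2Rm^2+\mathcal L_\Upsilon g+\sum_j\big(2du_j\otimes du_j-\alpha(\nabla^2u_j+\theta_jdu_j\otimes du_j)^2\big),\label{geq}\\
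\partial_tu_i&=\Delta u_i+\Upsilon u_i+\rho_i\,\frac{e^{-2\theta_iu_i}-e^{-4\theta_iu_i}}{\theta_i}-\alpha\theta_i\rho_ie^{-2\theta_iu_i}|\nabla u_i|^2\label{ueq}\\
&\qquad-\frac{\alpha\theta_i}2\Big(|\nabla^2u_i+\theta_idu_i\otimes du_i|^2-\theta_i^2|\nabla u_i|^4+\sum_j\langle\nabla u_i,\nabla u_j\rangle^2\Big).\nonumber
\end{align}

This is a system on $B$ alone. It makes sense for all real values of $\rho_i$ and $\theta_i$, including $\theta_i=0$, and depends smoothly on them. By Lemma \ref{fibers}, every choice with $\theta_i=0$ and $\alpha\rho_i\ge4$ is a limit of choices which come from actual fibers. So it is enough to find the desired dynamics at $\theta=0$, in a form which survives perturbation.

For $\theta=0$ and $g=\bar g+h$, the system has the expansion
\begin{equation}\label{expansion}
\begin{aligned}
\partial_th&=Lh+\sum_jT(u_j)+O(h^2+hu^2),\\
\partial_tu_i&=(\Delta+2\rho_i)u_i+\cM(h)u_i+O(h^2u),
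\end{aligned}
\end{equation}
where
\begin{equation}\label{TM}
T(u)=2du\otimes du-\alpha(\nabla^2u)^2,\qquad \cM(h)u=-\langle h,\nabla^2u\rangle+\frac\alpha2\langle\omega(h),du\rangle .
\end{equation}
Here and below, derivatives and norms are those of $\bar g$. The remainders involve at most two derivatives of each unknown.

\section{Analysis of RG-2 Flow for the Warped Product Geometries}\label{Analysis}

Fix a closed connected Riemannian manifold $N$, a smooth nowhere vanishing vector field $F$ on $N$, and $\epsilon\in(0,1)$. We first realize $F$ in a Lotka--Volterra system. We then construct a base for which this system describes the slow dynamics of \eqref{geq}--\eqref{ueq}.

\subsection{Lotka--Volterra systems}

Choose $\beta>0$ so that the flow of every vector field $F'$ with $\|F'-F\|_{C^1}<1$ has differential bounded by $e^{\beta|t|}$. We call a linear flow on a vector bundle over a compact set \emph{$\beta$-hyperbolic} if the bundle splits into two continuous invariant subbundles, one contracted forward in time and the other backward, at a uniform exponential rate greater than $\beta$.

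\begin{definition}
A $C^1$ vector field $V$ \emph{carries} $F$ if there is a $C^1$ embedding $\iota$ of $N$ into its domain, with a smooth left inverse $\pi$ defined near $\iota(N)$, such that $\iota(N)$ is invariant, the linearized flow on its normal (quotient) bundle is $\beta$-hyperbolic, and the induced vector field $F'=d\pi(V\circ\iota)$ satisfies $\|F'-F\|_{C^1}<\epsilon$.
\end{definition}

Such a manifold $\iota(N)$ is normally hyperbolic. We use three standard facts.
\begin{enumerate}
\item[(H1)] If $V$ carries $F$, then so does every vector field which is sufficiently $C^1$-close to $V$ near $\iota(N)$, with an embedding which is $C^1$-close to $\iota$ \cite{F1}, \cite[Theorem 4.1]{HPS}.
\item[(H2)] Suppose that $U$ is an invariant submanifold, that $V|_U$ carries $F$, and that the linearized flow on the normal bundle of $U$ is $\beta$-hyperbolic over $\iota(N)$. Then $V$ carries $F$. Indeed, the normal flow of $\iota(N)$ is block triangular. Rescaling makes the off-diagonal block small, and exponential dichotomies persist under small perturbations \cite{Co}.
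\item[(H3)] Let $V_0,V_1$ be smooth. Suppose that $V_0$ vanishes on a submanifold $U$ and that $DV_0$ has no eigenvalue with zero real part on the normal bundle of $U$. If the projection of $V_1$ to $TU$ along the range of $DV_0$ carries $F$, then $CV_0+V_1$ carries $F$ for all large $C$. This follows from (H1), (H2) and Fenichel's slow manifold theorem \cite[Theorem 9.1]{F2}, since the rates normal to the slow manifold are of order $C$.
\end{enumerate}

Given signs $s_1,\dots,s_k\in\{\pm1\}$, consider the system
\begin{equation}\label{LV}
\frac{dD_i}{dt}=D_i\Big(\delta_i+\sum_jQ_{ij}D_j\Big)\qquad\text{on the orthant }\{s_iD_i>0\}.
\end{equation}
If $Q$ is symmetric and the signs are all equal, then $\langle\delta,D\rangle+\frac12\langle D,QD\rangle$ is strictly monotone on nonconstant solutions. Mixed signs remove this obstruction entirely.

\begin{proposition}\label{LVprop}
There are $k$, signs $s_i$, a symmetric matrix $Q$ with $|Q_{ij}|<1$, and numbers $\delta_i$ with $|\delta_i|>2\beta+2$, such that \eqref{LV} carries $F$.
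\end{proposition}

\begin{proof}
\emph{Step 1: $F$ is carried by a field $V=\gamma\nabla\Psi$ on an open set in some $\R^l$, where $\gamma$ is a constant symmetric matrix.}

Fix $c>\beta$. On $N\times\R$, with the product metric, the field $\hat F=F+cz\partial_z$ carries $F$. Since $F$ has no zeros, $\hat F/|\hat F|$ is never equal to $\partial_z$. So the reflection $\mathsf R$ which exchanges these two unit vectors is smooth. The Lorentzian metric $\hat\gamma=|\hat F|^{-1}\langle\mathsf R\,\cdot,\cdot\rangle$ satisfies $\hat\gamma(\hat F,\cdot)=dz$.

Near $N\times\{0\}$, write $\hat\gamma$ as a difference of two Riemannian metrics and apply Nash's theorem \cite{Na} to each. This embeds a neighborhood $\hat N$ of $N\times\{0\}$ isometrically in $(\R^l,\gamma)$, with $\gamma=\diag(\pm1)$. Points near $\hat N$ can be written uniquely as $x+\nu$, with $x\in\hat N$ and $\nu$ a $\gamma$-normal vector at $x$. Set $\Psi(x+\nu)=z(x)+\frac{c'}2\gamma(\nu,\nu)$. Then $V=\gamma\nabla\Psi$ equals $\hat F$ on $\hat N$. Its linearized flow on the normal bundle of $\hat N$ is $e^{c't}$ times a flow which does not depend on $c'$. For large $c'$, (H2) applies. We identify $N$ with its image.

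\emph{Step 2: we may assume that $\nabla\Psi$ is a diffeomorphism near $N$.}

Let $\eta$ denote the variable in $\R^l$, and let $\ell$ run over the linear forms $\eta_a+\eta_b$, $a\le b$. Their squares span the quadratic forms. For a large number $\Omega$, let $f$ be the vector-valued function with components
\[
\Omega^{-2}\cos\Omega\ell(\eta),\qquad\Omega^{-2}\sin\Omega\ell(\eta),\qquad\Omega^{-2}\ell(\eta)^2,
\]
and let $\varphi=Df\cdot V$. On $N$ we have $Df=O(\Omega^{-1})$ and
\[
|D\varphi\cdot w|^2=\sum_\ell\ell(V)^2\ell(w)^2+O(\Omega^{-1})|w|^2 .
\]
Since $V\ne0$ on $N$, this is bounded above and below by positive multiples of $|w|^2$, uniformly for large $\Omega$.

Introduce new variables $\zeta,\zeta'$ in the target space of $f$, write $\varpi=\zeta-f(\eta)$, and put
\[
\tilde\Psi(\eta,\zeta,\zeta')=\Psi(\eta)+\langle\zeta',\varphi(\eta)+c\varpi\rangle+\frac C2|\varpi|^2,\qquad
\tilde\gamma=\gamma\oplus\begin{pmatrix}0&I\\I&0\end{pmatrix}.
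\]
The flow of $\tilde\gamma\nabla\tilde\Psi$ is
\[
\dot\eta=V+\gamma\big(D\varphi^T\zeta'-Df^T(c\zeta'+C\varpi)\big),\qquad
\dot\zeta'=c\zeta'+C\varpi,\qquad
\dot\varpi=c\varpi-Df\cdot(\dot\eta-V).
\]
The submanifold $\{\varpi=\zeta'=0\}$ is invariant, and the field on it is $V$. Along $N$, eliminating $\varpi$ and $\zeta'$ shows that the Hessian of $\tilde\Psi$ is nondegenerate if and only if $\nabla^2\Psi+Cc^{-2}D\varphi^TD\varphi$ is. We fix $C$, independently of $\Omega$, so that this matrix is positive definite. The last term in $\dot\varpi$ is then $O(\Omega^{-1})(|\varpi|+|\zeta'|)$. So for large $\Omega$ the normal flow expands at a rate greater than $\beta$, and $\tilde\gamma\nabla\tilde\Psi$ carries $F$ by (H2).

On $N$ we have $\nabla\tilde\Psi=(\gamma V,0,\varphi)$. This vector determines $V$ and all the products $\ell(V)\ell(\eta)$, and hence determines $\eta$. Thus $\nabla\tilde\Psi$ is injective on $N$ with invertible differential, and so it is a diffeomorphism near $N$. We now drop the tildes.

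\emph{Step 3: passage to \eqref{LV}.}

Let $y=\nabla\Psi(\eta)$, and let $\Theta(y)=\langle y,\eta\rangle-\Psi(\eta)$ be the Legendre transform. Then $\eta=\nabla\Theta(y)$, and the system reads
\begin{equation}\label{legendre}
\nabla^2\Theta(y)\,\dot y=\gamma y .
\end{equation}
By (H1) we may replace $\Theta$ by any function which is $C^3$-close to it near the invariant manifold. On a large closed ball, consider the functions $\ell\log\ell$, where now $\ell$ is affine and positive. Differentiating $(1+b\langle v,y\rangle)\log(1+b\langle v,y\rangle)$ repeatedly in $b$ at $b=0$, we see that their closed span in $C^3$ contains every power $\langle v,y\rangle^j$, and hence all polynomials. Positive coefficients can be absorbed into $\ell$, at the cost of an affine term which does not affect \eqref{legendre}. So we may assume that
\[
\Theta=\sum_{i=1}^ks_i\ell_i\log\ell_i .
\]
Write the vector with entries $D_i=s_i\ell_i(y)$ as $D=b+Ey$. Then $\nabla^2\Theta=E^T\diag(D)^{-1}E$, and in particular $E$ is injective. Let $\Pi$ be the orthogonal projection onto $\ker E^T$. If we replace each $\ell_i$ by two copies of $\ell_i/2$, then no coordinate vector lies in the range of $E$. After a small change in $b$, we may therefore assume that all entries of $\Pi b$ are nonzero.

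Choose a symmetric matrix $Q_1$ with $E^TQ_1E=\gamma$, and set
\[
V_0=\diag(D)\,\Pi(D-b),\qquad V_1=\diag(D)\,Q_1(D-b).
\]
The field $V_0$ vanishes on $U=\{b+Ey\}$, and on the normal bundle $DV_0$ is the symmetric map $\Pi\diag(D)$ of $\ker E^T$. This map is invertible for the relevant values of $y$. Indeed, if $\diag(D)v=Ew$ with $E^Tv=0$, then $\nabla^2\Theta\,w=0$, so $w$ and $v$ vanish. The projected field in (H3) is defined by $E\dot y\equiv V_1$ modulo $\diag(D)\ker E^T$. Applying $E^T\diag(D)^{-1}$ to this relation gives exactly \eqref{legendre}.

By (H3), for large $C$ the system \eqref{LV} with $Q=C\Pi+Q_1$ and $\delta=-Qb$ carries $F$. Moreover $|\delta_i|\to\infty$ as $C\to\infty$. Finally, multiplying $D$ by a large constant makes $|Q_{ij}|<1$ without changing $\delta$.
\end{proof}

We fix $k$, $s_i$, $Q$ and $\delta$ as in this proposition. The construction depends on three further integers $r$, $p$ and $m$, which will be chosen large in that order.

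\subsection{The base geometry}

We first encode $Q$ in a system of commutation relations. Let $r$ be odd and let $\mathcal I=\{1,\dots,k\}\times\Z_r$. Choose sets $S_{ij}\subset\Z_r$ for $i\le j$, with $S_{ii}\subset\{1,\dots,\frac{r-1}2\}$, and draw an arrow $(i,a)\to(j,b)$ whenever $i\le j$ and $b-a\in S_{ij}$. There are no loops, and any two elements of $\mathcal I$ are joined by at most one arrow. Put $\sigma_{IJ}=-1$ if $I$ and $J$ are joined, and $\sigma_{IJ}=1$ otherwise. The average of $\sigma_{(i,a)(j,b)}$ over either $a$ or $b$ is $1-2|S_{ij}|/r$ if $i<j$, and $1-4|S_{ii}|/r$ if $i=j$. Since $Q$ is symmetric, we can choose the sets so that
\begin{equation}\label{approx}
\Big|\frac1r\sum_b\sigma_{(i,0)(j,b)}-Q_{ij}\Big|\le\frac4r\qquad\text{for all }i,j .
\end{equation}

Let $\R^d=\bigotimes_{I\in\mathcal I}\R^2$. Let $\mathsf X_I$ and $\mathsf Z_I$ act on the $I$th factor by the Pauli matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. These operators generate the full matrix algebra. The matrices $P_I=\mathsf X_I\prod_{I\to J}\mathsf Z_J$ are symmetric and orthogonal, and
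\[
P_IP_J=\sigma_{IJ}P_JP_I .
\]
Introduce variables $x\in\R^d$, $y\in\R^d$ and $z\in\R^{\mathcal I}$, whose components we call variables of the first, second and third \emph{kind}. For $I=(i,a)$, define
\[
\psi_I=\begin{cases}d^{-1/2}\,x^TP_Iy&\text{if }s_i=-1,\\ d^{-1/2}\,(x^TP_Iy)\,z_I&\text{if }s_i=+1.\end{cases}
\]

Next we turn the variables into eigenfunctions. Let the first positive eigenvalue $\lambda_Y$ of $Y$ have multiplicity $e$. Among functions on $W=Y^{e+1}$ which are antisymmetric under permutations of the factors, the lowest eigenvalue is $\lambda_*=e\lambda_Y$. It is simple, and its eigenfunction is the determinant formed from the first $e+1$ eigenfunctions of $Y$. By Lemma \ref{gap},
\begin{equation}\label{large}
\alpha\lambda_*\ge2\kappa p .
\end{equation}
For $j=1,2,3$, let $W_j=W^{j+1}$. Let $\Sigma_j$ be the product of the $j+1$ permutation groups acting on it, with the character given by the product of the signs. We call a function on $W_j$ \emph{even} if it is $\Sigma_j$-invariant, and \emph{odd} if it transforms by this character. The lowest odd eigenvalue $\lambda_j$ is simple, and
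\[
(\lambda_1,\lambda_2,\lambda_3)=(2\lambda_*,3\lambda_*,4\lambda_*).
\]
We write $\phi$ for the corresponding eigenfunction, normalized in $L^2$.

List all components of $x,y,z$ as $\xi^\mu$. To each variable $\xi^\mu$ of kind $j$ we assign a \emph{block} of $m$ copies of $W_j$, which we call \emph{sites} of kind $j$. The base $B$ is the product of all the sites, so it is a product of copies of $Y$. We regard $\xi^\mu$ as the function
\[
\xi^\mu=m^{-1/2}\sum_{a\text{ in block }\mu}\phi(a),
\]
where $\phi(a)$ denotes $\phi$ evaluated on the site $a$. Then $\psi_{(i,a)}$ is an eigenfunction of $-\Delta$ on $B$ of norm one. Its eigenvalue $\Lambda_i$ is $5\lambda_*$ if $s_i=-1$, and $9\lambda_*$ if $s_i=+1$.

The eigenvalue $\Lambda_i$ has high multiplicity, and we use symmetry to remove most of it. Let $G_0$ be the group of signed permutations of the variables generated by the $\mathsf X_I$ and $\mathsf Z_I$, acting simultaneously on $x$ and $y$, and by the sign changes of $x$, of $y$, and of each $z_I$. Each $\psi_I$ transforms under $G_0$ by a nontrivial character $\chi_I$. Let $G$ be generated by $G_0$ and the shift $(i,a)\mapsto(i,a+1)$, which permutes the tensor factors and the $z_I$. Then $G$ permutes the set $\mathcal S=\{\pm\psi_I\}$. There is one orbit for each $i$, whose elements we say have \emph{type} $i$, and the stabilizer of $\psi_I$ is $\ker\chi_I$.

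Consider the isometries of $B$ obtained by permuting blocks of the same kind, permuting the sites within blocks, and acting on each site by an element of $\Sigma_j$. Let $\hat G$ consist of those which act on the functions $\xi^\mu$ by an element of $G$. The homomorphism $\hat G\to G$ is onto. Let $\hat G_0$ and $\hat G_I$ be the preimages of $G_0$ and $\ker\chi_I$.

On each $W_j$ fix orthonormal eigenbases of the even and of the odd functions, containing $1$ and $\phi$. An eigenfunction on $B$ which is invariant under the kernel of $\hat G\to G$ is a linear combination of \emph{elementary sums}
\begin{equation}\label{elementary}
U=m^{-s/2}\sum_{a_1,\dots,a_s\text{ distinct}}f_1(a_1)\cdots f_s(a_s)
\end{equation}
with the same eigenvalue. Here the $f_l$ are nonconstant basis functions, and each $a_l$ runs over a specified block. Let $\cP_i$ be the space of $\hat G_0$-invariant eigenfunctions with eigenvalue $\Lambda_i$.

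\begin{lemma}\label{kernel}
For $I=(i,a)$, the $\hat G_I$-invariant eigenfunctions with eigenvalue $\Lambda_i$ form the space $\R\psi_I\oplus\cP_i$. In each elementary sum which occurs in an element of $\cP_i$, the odd factors are all of the same kind.
\end{lemma}

\begin{proof}
A $\hat G_I$-invariant function is the sum of a $\hat G_0$-invariant function and one which transforms by $\chi_I$. The sign changes show that each elementary sum in the latter has an odd factor of the first kind and one of the second kind. If $s_i=+1$, it also has one in the block of $z_I$. These factors already account for an eigenvalue of at least $\Lambda_i$. Hence they are equal to $\phi$, and there are no other factors. The function is thus $x^TCy$ or $(x^TCy)z_I$ for some matrix $C$. Since $CP_I$ commutes with all $\mathsf X_J$ and $\mathsf Z_J$, it is a scalar.

In a $\hat G_0$-invariant function, each elementary sum has an even number of odd factors of each kind. If two kinds occurred, the eigenvalue would be at least $2\lambda_1+2\lambda_2=10\lambda_*>\Lambda_i$.
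\end{proof}

\subsection{Interaction of the eigenfunctions}

According to \eqref{expansion}, the eigenfunction $\psi_J$ deforms the base by the tensor
\[
h_J=(-L)^{-1}T(\psi_J),
\]
and this deformation acts on the other eigenfunctions through $\cM(h_J)$. We now compute this effect for large $m$.

\begin{lemma}\label{interaction}
Let $c=\lambda_1\lambda_2/(d(\lambda_1+\lambda_2))$. Fix $r$ and a large $p$, and let $m\to\infty$. Then
\begin{equation}\label{AIJ}
\int\psi_I\,\cM(h_J)\psi_I\longrightarrow
\begin{cases}-2c\,\sigma_{IJ}&\text{if $\psi_J$ is quadratic},\\[2pt]
\alpha\lambda_3c\,\big(\sigma_{IJ}+\frac{65}{42}\mathbf 1_{I=J}+O(p^{-1})\big)&\text{if $\psi_J$ is cubic},\end{cases}
\end{equation}
where the implied constant depends only on $k$ and $r$. Moreover $\int v'\cM(h_J)v\to0$, uniformly for $v,v'\in\cP_i$ of norm one.
\end{lemma}

\begin{proof}
In this proof, bounds are uniform in $m$ but may depend on $r$ and $p$.

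\emph{Step 1: uniform bounds.} Only finitely many lists of factors can occur in \eqref{elementary} with eigenvalue $\Lambda_i$. Different lists, up to order, give orthogonal functions, and their norms are bounded above and below. By inclusion and exclusion, each $U$ is a polynomial with bounded coefficients in sums $m^{-1/2}\sum f(a)$ with $\int f=0$ and in averages $m^{-1}\sum f(a)$. These have bounded moments of all orders, and their gradients and Hessians are bounded pointwise. So the $\psi_I$ and the unit vectors of $\cP_i$ are bounded in $W^{2,4}$. For any two such functions $u,u'$, integrating by parts in the term containing $\omega$ and using \eqref{Rring} gives
\begin{equation}\label{trilinear}
\Big|\int u'\cM(h)u\Big|\le C\|h\|_{L^2}.
\end{equation}
In view of this and Lemma \ref{invert}, we only need to know $T(\psi_J)$ up to an error which tends to zero in $L^2$.

\emph{Step 2: the tensor $h_J$.} Write $\psi=\psi_J$, let subscripts denote its derivatives as a polynomial in $\xi$, and let $\lambda_{(\mu)}$ be the eigenvalue of $\xi^\mu$. We have $\nabla^2\psi=\sum\psi_{\mu\nu}d\xi^\mu\otimes d\xi^\nu+\sum\psi_\mu\nabla^2\xi^\mu$. The tensors $\nabla^2\xi^\mu\cdot\nabla^2\xi^\nu$ and $\nabla^2\xi^\mu(\nabla\xi^\nu)$ are sums of at most $m$ orthogonal terms of size $1/m$, so they are $O(m^{-1/2})$. The gradients of different variables are orthogonal, and $|\nabla\xi^\mu|^2\to\lambda_{(\mu)}$ in every $L^q$ with $q<\infty$. Hence, up to a vanishing error,
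\begin{equation}\label{Tpoly}
T(\psi)=\sum_{\mu,\nu}T_{\mu\nu}\,d\xi^\mu\otimes d\xi^\nu,\qquad
T_{\mu\nu}=2\psi_\mu\psi_\nu-\alpha\sum_\varkappa\lambda_{(\varkappa)}\psi_{\mu\varkappa}\psi_{\varkappa\nu}.
\end{equation}

Expand $T_{\mu\nu}$ in Hermite monomials $\mathsf H$, which here are products of factors $\xi^\varkappa$ or $(\xi^\varkappa)^2-1$ in distinct variables. The polynomial $\psi$ is linear in each kind which it contains. So in each resulting term $\mathsf H\,d\xi^\mu\otimes d\xi^\nu$, every kind occurs either twice or not at all, if we count the differentials and count $(\xi^\varkappa)^2-1$ twice. Up to $O(m^{-1/2})$ in $L^2$, such a term is equal to the corresponding sum over distinct sites,
\begin{equation}\label{distinct}
m^{-t/2}\sum_{a_1,\dots,a_t\text{ distinct}}d\phi(a_1)\otimes d\phi(a_2)\,\phi(a_3)\cdots\phi(a_t).
\end{equation}
This is because the diagonal sums $m^{-1}\sum(\phi^2-1)$, $m^{-1}\sum\phi\,d\phi$ and $m^{-1}\sum d\phi\otimes d\phi$ are $O(m^{-1/2})$ in every $L^q$ with $q<\infty$.

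By \eqref{eigentensor}, the symmetrization of \eqref{distinct} is an eigentensor of $-L$. Its eigenvalue is twice the sum of the $\lambda_j$ over the kinds which occur, and we call this number the weight of the term. Let $h_{\mu\nu}$ be obtained from $T_{\mu\nu}$ by dividing each term by its weight, and let $h^*$ be the corresponding combination of the sums \eqref{distinct}. Then $h_J$, $h^*$ and $\sum h_{\mu\nu}d\xi^\mu\otimes d\xi^\nu$ agree up to errors which tend to zero in $L^2$.

\emph{Step 3: proof of \eqref{AIJ}.} We have $\omega(h^*)=0$ and $\langle h^*,\nabla^2\xi^\mu\rangle=0$. The moments of the $\xi^\mu$ converge to those of independent standard Gaussian variables. So the left side of \eqref{AIJ} converges to the Gaussian expectation
\[
-\sum_{\mu,\nu}\lambda_{(\mu)}\lambda_{(\nu)}\,\mathbb E\big[\psi_I\,(\psi_I)_{\mu\nu}\,h_{\mu\nu}\big].
\]
Only pairs of variables of different kinds contribute, and each pair occurs in two orders.

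If $\psi_J$ is quadratic, the $(x^\mu,y^\nu)$ entry of \eqref{Tpoly} is $2d^{-1}(P_Jy)_\mu(P_Jx)_\nu$, with weight $2(\lambda_1+\lambda_2)$. For $\psi_I$ of either degree,
\begin{equation}\label{trace}
\sum_{\mu,\nu}\mathbb E\big[\psi_I\,(\psi_I)_{x^\mu y^\nu}\,d^{-1}(P_Jy)_\mu(P_Jx)_\nu\big]=d^{-2}\tr(P_IP_JP_IP_J)=\frac{\sigma_{IJ}}d .
\end{equation}
This gives $-2c\,\sigma_{IJ}$.

Now let $\psi_J$ be cubic. The term $2\psi_\mu\psi_\nu$ contributes $\lambda_*$ times a number which does not depend on $p$. By \eqref{large} this is $\alpha\lambda_3c\cdot O(p^{-1})$. The $(x^\mu,y^\nu)$, $(x^\mu,z_J)$ and $(y^\nu,z_J)$ entries of the other term are
\[
-\alpha\lambda_3d^{-1}(P_Jy)_\mu(P_Jx)_\nu,\qquad-\alpha\lambda_2d^{-1}x^\mu z_J,\qquad-\alpha\lambda_1d^{-1}y^\nu z_J,
\]
with weights $2(\lambda_1+\lambda_2)$, $2(\lambda_1+\lambda_3)$ and $2(\lambda_2+\lambda_3)$. By \eqref{trace} the first contributes $\alpha\lambda_3c\,\sigma_{IJ}$. The other two contribute only if $\psi_I$ contains $z_J$, that is, if $I=J$. In that case $\sum_\mu(\psi_J)_{x^\mu z_J}x^\mu z_J=\psi_J$, and similarly for $y$. So together they contribute
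\[
\frac{\alpha\lambda_1\lambda_2\lambda_3}{d}\Big(\frac1{\lambda_1+\lambda_3}+\frac1{\lambda_2+\lambda_3}\Big)=\alpha\lambda_3c\,\Big(\frac56+\frac57\Big).
\]

\emph{Step 4: the spaces $\cP_i$.} It suffices to show that $\int U'\langle h,\nabla^2U\rangle\to0$, where $h$ is one of the sums \eqref{distinct} and $U,U'$ are elementary sums occurring in $\cP_i$. Expand all three sums. Each term is a product of integrals over single sites, and it vanishes if some site occurs in only one of the three factors. Of the remaining terms, those in which some site occurs in all three factors add up to $O(m^{-1/2})$, by counting.

Suppose that a term in which every site occurs exactly twice is nonzero. By orthogonality, the sites of $h$ are then divided into two sets $A$ and $A'$, such that $U$ has the factor $\phi$ at each site of $A$, $U'$ has the factor $\phi$ at each site of $A'$, and the other factors of $U$ and $U'$ agree. Since $U$ and $U'$ have the same eigenvalue, the eigenvalues of $\phi$ have the same sum over $A$ as over $A'$. Now $A$ contains the two differentiated sites. By Lemma \ref{kernel}, each of $A$ and $A'$ contains only one kind of site, while $h$ has two sites of each kind that occurs in it. Thus the sum over $A$ is $2\lambda_j$ for some $j$, and the sum over $A'$ is either $0$ or $2\lambda_{j'}$ with $j'\ne j$. This is a contradiction.
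\end{proof}

The first line of \eqref{AIJ} comes entirely from the Ricci term of the flow. The second, which has the opposite sign, comes from the two-loop term.

\subsection{Reduction to the Lotka--Volterra system}

We take one fiber for each $\psi\in\mathcal S$, with warping function $u_\psi$. Fibers of type $i$ have the same parameters $\theta_i$ and $\rho_i$, and we write $2\rho_i=\Lambda_i+\eta_i$. The system \eqref{geq}--\eqref{ueq} then restricts to the space of $(h,u)$ satisfying
\[
\Phi^*h=h,\qquad\Phi^*u_\psi=u_{\Phi^*\psi}\qquad(\Phi\in\hat G).
\]
Let $\mathcal X$ and $\mathcal Z$ be the $H^s$ and $H^{s+2}$ completions of this space, with $s$ large. Since $H^s$ is an algebra, the right side of the system is a smooth map from a neighborhood of zero in $\mathcal Z\times\{(\eta,\theta)\}$ to $\mathcal X$, and it vanishes when $(h,u)=0$. For $\eta=\theta=0$ its linearization $\mathbf L$ acts by $L$ on $h$ and by $\Delta+\Lambda_i$ on the functions of type $i$.

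Write $\psi_i=\psi_{(i,0)}$. The functions of type $i$ are determined by $u_{\psi_i}$, which can be any $\hat G_{(i,0)}$-invariant function. By Lemmas \ref{invert} and \ref{kernel}, the kernel of $\mathbf L$ is given by
\[
h=0,\qquad u_{\pm\psi_i}=\pm a_i\psi_i+v_i,\qquad a_i\in\R,\quad v_i\in\cP_i .
\]

The operator $\mathbf L$ is elliptic and self-adjoint. So its spectrum is real and discrete, and its resolvent on $\mathcal X$ decays like the inverse of the spectral parameter along the imaginary axis. Under these hypotheses the center manifold theorem in Hilbert spaces applies to nonlinearities which map $\mathcal Z$ to $\mathcal X$; see \cite{Mi} and \cite[Ch.~2]{HI}. It provides a map $\Xi(a,v,\eta,\theta)$ into $\mathcal Z\cap(\ker\mathbf L)^\perp$, defined near zero and of any prescribed finite smoothness. This map vanishes for $(a,v)=0$ and has zero differential at the origin. Its graph is locally invariant: each small solution of the ODE obtained by restricting the system to the graph and projecting to $\ker\mathbf L$ lifts to a solution of \eqref{geq}--\eqref{ueq}.

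Set $\theta=0$. By \eqref{expansion}, the quadratic part of $\Xi$ at $\eta=0$ has only a metric component, namely
\[
h(a,v)=(-L)^{-1}\sum_{\psi\in\mathcal S}T(u_\psi)=2\sum_ja_j^2\sum_bh_{(j,b)}+O(|v|^2).
\]
The terms which are linear in $v$ cancel between $\psi$ and $-\psi$. For a small $\tau>0$, put $\eta_i=\tau^2\delta_i/2$, replace $(a,v)$ by $\tau(a,v)$, and use $\tau^2t$ as the time. By \eqref{expansion} and Taylor's theorem, as $\tau\to0$ the reduced ODE converges in $C^1$ on bounded sets to
\begin{equation}\label{cubic}
\dot a_i=a_i\Big(\frac{\delta_i}2+\int\psi_i\,\cM(h(a,v))\psi_i\Big),\qquad
\dot v_i=\frac{\delta_i}2v_i+\Pi_i\,\cM(h(a,v))v_i .
\end{equation}
Here $\Pi_i$ is the orthogonal projection onto $\cP_i$. There are no terms coupling $\psi_i$ to $\cP_i$, because $h(a,v)$ is $\hat G_0$-invariant.

The subspace $\{v=0\}$ is invariant under \eqref{cubic}. On it we put
\[
D_j=-8rc\,a_j^2\quad\text{if }s_j=-1,\qquad\qquad D_j=4r\alpha\lambda_3c\,a_j^2\quad\text{if }s_j=+1 .
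\]
For $a_j>0$ this transforms \eqref{cubic} into \eqref{LV}, with the same $s_i$ and $\delta_i$, and with a matrix $Q'$ in place of $Q$. By \eqref{approx} and \eqref{AIJ},
\[
\limsup_{m\to\infty}|Q'_{ij}-Q_{ij}|\le\frac6r+\frac{C(k,r)}p .
\]

We now fix the parameters, in the following order.
\begin{enumerate}
\item Choose $r$, and then $p$, so large that (H1) applies to the system with matrix $Q'$ for all large $m$. The invariant manifolds then stay in a fixed compact subset of the orthant. We also require that $8/p<\epsilon/2$ and $\alpha\Lambda_i>8$, which is possible by \eqref{large}.
\item Choose $m$. Along the invariant manifold the $a_j$ are bounded independently of $m$. By Lemma \ref{interaction}, the linearized equation for $v_i$ therefore tends to $\dot v_i=\frac12\delta_iv_i$ as $m\to\infty$. Since $|\delta_i|/2>\beta+1$, (H2) shows that \eqref{cubic} carries $F$ for large $m$. This fixes the base $B$.
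\item Choose $\tau$ small. By (H1), the rescaled reduced ODE with $\theta=0$ and $\eta_i=\tau^2\delta_i/2$ carries $F$.
\item Use Lemma \ref{fibers} to choose fixed points $X_1,\dots,X_k$ whose parameters $(\eta_i,\theta_i)$ are so close to $(\tau^2\delta_i/2,0)$ that this remains true. We take them with $|\alpha K|<\epsilon/2$, and with dimensions which differ from each other and from $\dim Y$.
\end{enumerate}

Let $M=B\times\prod_iX_i^{2r}$. We have obtained a vector field $F'$ on $N$ with $\|F'-F\|_{C^1}<\epsilon$, and a $C^1$ map $N\to\mathcal Z$ which sends the orbits of $\tau^2F'$ to solutions of \eqref{geq}--\eqref{ueq} defined for all $t\in\R$. These solutions are uniformly small in $H^{s+2}$, so the system is strongly parabolic along them. By parabolic regularity they are smooth, with uniform bounds on all derivatives. Formula \eqref{warped} now gives a continuous family of smooth metrics $\hat g_x$ on $M$, where from here on $x$ denotes a point of $N$. Undoing the diffeomorphisms of Section \ref{Warp}, we obtain solutions of \eqref{RG2}.

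\subsection{Geometry of the solutions}

The metric $g$ tends to $\bar g$ in $C^2$ as $\tau\to0$, and the functions $w_\psi=\theta_iu_\psi$ tend to zero in $C^2$. By \eqref{blocks}, at each point the curvature operator of $\hat g_x$ differs from that of the product of $g$ and the rescaled fibers by an operator of small norm. This bound does not depend on the dimensions of the fibers. The sectional curvatures of a product are bounded in absolute value by those of its factors. Hence $|\alpha K|<\epsilon$ if $\tau$ is small enough.

It remains to show that different points of $N$ give different geometries. Let $l_i(x)$ be the least $\hat g_x$-length of a noncontractible loop which is freely homotopic into a fiber of type $i$. By Mostow rigidity \cite{Mos}, an automorphism of $\pi_1(M)$ permutes the fundamental groups of the irreducible factors of $M$, preserving the dimensions of these factors. So $l_i(x)$ depends only on the isometry class of $\hat g_x$. Projecting a loop to the fiber shows that
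\[
l_i(x)=\operatorname{sys}(X_i)\,\exp\big(\theta_i\min_Bu_{\psi_i}(x)\big),
\]
where $\operatorname{sys}$ denotes the length of the shortest noncontractible loop. Here we use that all functions of type $i$ have the same minimum, by symmetry.

Let $x\mapsto a(x)$ be the embedding of $N$ given by \eqref{cubic}. As a map from $N$ to $C^0(B)$, the function $\tau^{-1}u_{\psi_i}(x)$ is $C^1$-close to $a_i(x)\psi_i$, with an error which we can make as small as we like in steps (3) and (4). Since $a_i>0$, the value of $\psi_i$ at any minimum point of $u_{\psi_i}(x)$ is then close to $\min\psi_i<0$. The difference $\min u_{\psi_i}(x)-\min u_{\psi_i}(x')$ lies between the values of $u_{\psi_i}(x)-u_{\psi_i}(x')$ at minimum points of the two functions. Therefore
\[
\tau^{-1}\big(\min u_{\psi_i}(x)-\min u_{\psi_i}(x')\big)=\big(a_i(x)-a_i(x')\big)\min\psi_i+o(1)\operatorname{dist}(x,x').
\]
Since $|a(x)-a(x')|$ is bounded below by a positive multiple of $\operatorname{dist}(x,x')$, the numbers $l_i(x)$ determine $x$.

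Finally, we may take the product with a flat torus of any dimension. This preserves the equation and the curvature bound. It also preserves the last argument: by property (T) the group $\pi_1(M)$ has finite abelianization, so every automorphism of $\pi_1(M)\times\Z^l$ maps it to itself. Rescaling to an arbitrary coupling constant, we arrive at our main result.

\begin{theorem}[Universality of RG-2 Flow]\label{main}
Let $\alpha>0$ and $\epsilon>0$, and let $F$ be a smooth nowhere vanishing vector field on a closed connected manifold $N$. For every sufficiently large $n$ there are a closed manifold $M^n$, a continuous family $\{\hat g_x\}_{x\in N}$ of smooth metrics on $M$, a constant $\tau>0$, and a $C^1$ vector field $F'$ on $N$ with $\|F'-F\|_{C^1}<\epsilon$, such that the following hold.
\begin{enumerate}
\item All sectional curvatures of all the metrics $\hat g_x$ satisfy $|\alpha K|<\epsilon$.
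\item If $x\ne x'$, then $\hat g_x$ and $\hat g_{x'}$ are not isometric.
\item For each orbit $x(t)$ of $F'$ there is a solution $\hat g(t)$ of \eqref{RG2}, defined for all $t\in\R$, such that $\hat g(0)=\hat g_{x(0)}$ and $\hat g(t)$ is isometric to $\hat g_{x(\tau^2t)}$.
\end{enumerate}
\end{theorem}

\begin{cor}
Let $\alpha>0$ and $\epsilon>0$. In every sufficiently large dimension the following hold for RG-2 flow on closed manifolds, within the class of metrics with $|\alpha K|<\epsilon$.
\begin{enumerate}
\item There is a steady breather which is not a soliton.
\item Every diffeomorphism invariant functional which is monotone along the flow is constant along this breather. In particular the flow is not, modulo diffeomorphisms, the gradient flow of a diffeomorphism invariant functional with respect to any positive definite inner product.
\item There is a compact invariant set of isometry classes on which the flow has positive topological entropy and infinitely many periodic orbits.
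\end{enumerate}
\end{cor}

\begin{proof}
We may assume that $\epsilon$ is small. For (1), take $N=S^1$. Then $F'$ has no zeros, so the solution returns to its initial isometry class. The volume is a continuous function on $S^1$, so it takes the same value at two different points. If the solution evolved only by scaling and diffeomorphisms, the metrics at these two points would be isometric, contrary to Theorem \ref{main}.

For (2), a monotone periodic function is constant. Along a gradient flow the derivative of the functional is, up to sign, the squared norm of the gradient. The gradient would thus vanish along the breather, which would then move only by diffeomorphisms.

For (3), let $F$ generate the geodesic flow on the unit tangent bundle of a closed hyperbolic surface. By structural stability \cite{An}, $F'$ is orbit equivalent to $F$.
\end{proof}

\end{document}
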